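\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\cH{\mathcal H(k,\Delta)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\begin{document}
\title[Ramsey numbers of tight trees]{Ramsey numbers of tight trees and other hypergraphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $k$-uniform tight tree of bounded degree with vertex classes of sizes $t_1\ge\dots\ge t_k$, we show that its Ramsey number is $\max_i(t_1+\dots+t_{i-1}+2t_i)+O(1)$. When the last term of this maximum exceeds the others by a large constant, we obtain the exact value. This extends Burr's formula for trees to all uniformities, and it holds for every tightly connected $k$-partite $k$-uniform hypergraph of bounded degree and treewidth. The proof uses an auxiliary graph on tuples of vertices and a structural result which recovers a parity colouring from local information.
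\end{abstract}
\maketitle

\section{Introduction}
The \emph{Ramsey number} $R(H)$ of a $k$-uniform hypergraph (\emph{$k$-graph}) $H$ is the least $N$ such that every red-blue colouring of the $k$-subsets of an $N$-set contains a monochromatic copy of $H$. If $H$ has bounded degree then $R(H)$ is linear in the order of $H$ (see~\cite{cfs,cfko}), but the constant of proportionality is rarely known.

For graphs, trees are a central example. Burr~\cite{burr} conjectured in 1974 that a tree with vertex classes of sizes $t_1\ge t_2\ge2$ has Ramsey number $\max\{2t_1,t_1+2t_2\}-1$. This fails for some double stars~\cite{ghk}, even asymptotically~\cite{nsz}. However, Haxell, \L uczak and Tingley~\cite{hlt} proved it asymptotically for trees of sublinear maximum degree, and Montgomery, Pavez-Sign\'e and Yan~\cite{mpy} recently proved it exactly for such trees. Mota, S\'ark\"ozy, Schacht and Taraz~\cite{msst} obtained the asymptotic formula for connected bipartite graphs of bounded degree and sublinear bandwidth.

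Much less is known for $k\ge3$. A \emph{tight tree} is a $k$-graph built from one edge by repeatedly adding an edge which consists of a new vertex and $k-1$ vertices of an existing edge. The tight path on $n$ vertices has Ramsey number $(1+1/k+o(1))n$. This was shown by Haxell, \L uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{hlprrs} for $k=3$, by Lo and Pfenninger~\cite{lp4} for $k=4$, and by Pfenninger~\cite{pf} for all $k$. We know of no earlier result or conjecture giving even the asymptotic value for general tight trees of bounded degree.

In this paper we solve this problem up to an additive constant. Our results need some further definitions. Two $k$-sets are \emph{adjacent} if they share $k-1$ vertices, and $H$ is \emph{tightly connected} if its edges form a connected graph under adjacency. The \emph{shadow} of $H$ is the graph of all pairs contained in edges of $H$. Let $\cH$ be the family of $k$-graphs $H$ with no isolated vertices, with maximum vertex degree at most $\Delta$ and shadow of treewidth at most $\Delta$, and with a given partition into \emph{classes} $U_1,\dots,U_k$, each meeting every edge once. For $\Delta\ge k$, this family includes all tight trees of maximum degree at most $\Delta$. Write $t_i:=|U_i|$, assume that $t_1\ge\dots\ge t_k$, and set
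\[
r_i:=t_1+\dots+t_{i-1}+2t_i,\qquad r:=\max_i r_i .
\]

Given a partition $X,Y$ of a vertex set, the \emph{layer} $L_j(X,Y)$ consists of the $k$-sets with exactly $j$ vertices in $X$. Take $|X|=t_i-1$ and $|Y|=t_1+\dots+t_i-1$, and colour the odd layers red and the even layers blue. Suppose that this colouring contains a monochromatic copy of a tightly connected $H\in\cH$. Adjacent edges of the copy lie in the same layer, so each class lies entirely in $X$ or entirely in $Y$. None of $U_1,\dots,U_i$ fits in $X$, and together they do not fit in $Y$. Hence there is no such copy, and $R(H)\ge r-1$.

Our main result shows that these parity colourings are essentially optimal.

\begin{thm}\label{main}
For all integers $k\ge2$ and $\Delta\ge1$ there is a constant $C$ such that every $H\in\cH$ satisfies
\[
R(H)\le\max\{r_1+C,\ \dots,\ r_{k-1}+C,\ r_k-1\}.
\]
\end{thm}

Together with the construction above, this gives the following.

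\begin{thm}\label{trees}
Let $H\in\cH$ be tightly connected, for example a tight tree. Then $r-1\le R(H)\le r+C$. If $r_k>r_i+C$ for all $i<k$, then
\[
R(H)=t_1+\dots+t_{k-1}+2t_k-1 .
\]
\end{thm}

The exact statement applies in particular whenever $t_1<2t_k-C$. For $k=2$ and $H$ a tree, the result of~\cite{mpy} is stronger than ours. For other connected graphs in $\mathcal H(2,\Delta)$, Theorem~\ref{trees} replaces the error term $o(|V(H)|)$ of~\cite{msst} by a constant.

The constant $C$ has to grow with $\Delta$. Indeed, blow up the vertices of a path of even order alternately to sets of sizes $m+1$ and $3(m+1)$. The resulting graph $H$ is $(m+1)$-connected and has $r=r_1$. To the colouring above with $i=1$ we can add $m$ vertices incident only with blue edges, so $R(H)\ge r+m-1$. The bound on the treewidth cannot be dropped either, since bipartite graphs of bounded degree can have much larger Ramsey numbers~\cite{grr}.

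\medskip
Our approach comes from the work of Treglown and Zhao~\cite{tz} on perfect matchings. They study a hypergraph through an auxiliary graph on tuples of vertices. If the flexibility needed for absorption is missing, they obtain a two-colouring satisfying a local condition, and deduce that it is close to a parity colouring. In that extremal case, a parity-breaking edge finishes the proof. Here flexibility means that the vertices of an edge can be permuted by moving through edges of the same colour. Lemma~\ref{structure} shows that an inflexible tight component which separates the colouring is exactly a layer. In the extremal case we break parity using a bounded number of vertices.

Several other ideas are borrowed. Lemma~\ref{tree} is a form of a lemma of Lo and Pfenninger~\cite{lp}, which is also central to~\cite{pf}. Sankar~\cite{sankar} studied the permutations that can be realized in a tight component. Lemma~\ref{embed} is a variant of \L uczak's connected matching method~\cite{luczak}, with a reservoir as in~\cite{rrs}. Passing to a random set of constant size is in the spirit of Lang~\cite{lang}, and tree-partitions were used for Ramsey problems in~\cite{klwy}.

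We leave open whether the additive constant is needed for trees.

\begin{problem}
Let $k\ge3$. Is $R(H)=r-1$ for every sufficiently large tight tree $H\in\cH$?
\end{problem}

\section{Notation and preliminaries}
\subsection{Definitions and notation}
We fix $k$ and $\Delta$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on them. We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of $b$, $k$ and $\Delta$. A \emph{colouring} on a set $V$ is a red-blue colouring of its $k$-subsets, which we call edges. Neighbours and distances in $H$ refer to its shadow.

Throughout, $H\in\cH$ has $n$ vertices. Put $\tau_i:=t_i/n$ and $\gamma:=r/n-1$. For $J\subseteq[k]$, let $t(J):=\sum_{i\in J}t_i$ and $\tau(J):=t(J)/n$. Every class has at least $e(H)/\Delta$ vertices, so
\[
1/(k\Delta)\le\tau_k\le\gamma\le1 .
\]

\begin{fact}\label{counter}
Suppose that a family of subsets of $[k]$ contains $\emptyset$ but not $[k]$. Then there are $i\in[k]$ and $I\subseteq[i-1]$ such that the family contains $J:=I\cup\{i+1,\dots,k\}$ but not $J':=I\cup\{i\}$. Moreover, $t(J')-t(J)=r_i-n\le\gamma n$.
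\end{fact}
To see this, count from $\emptyset$ to $[k]$ in binary, with $k$ as the least significant digit.

\subsection{Extremal colourings}
A colouring on $N$ vertices is \emph{$\eps$-extremal} (for $H$) if there are a partition $X,Y$, integers $0\le j_1<j_2\le k$ and alternating colours $c_{j_1},\dots,c_{j_2}$ with the following properties, where $x:=(1+\gamma)|X|/N$.
\begin{itemize}
\item[(E1)] At most $\eps N^k$ edges are \emph{wrong}, meaning that they lie in some $L_j(X,Y)$ with $j_1\le j\le j_2$ and do not have colour $c_j$.
\item[(E2)] $\tau(J)\le x-\gamma+\eps$ whenever $|J|\le j_1$, and $\tau(J)\ge x-\eps$ whenever $|J|\ge j_2$.
\end{itemize}
Replacing each $J$ by its complement shows that this notion is symmetric in $X$ and $Y$. Taking $J=\emptyset$ and $J=[k]$ gives $|X|,|Y|\ge(\gamma-\eps)N/2$.

\subsection{Tools}
We use McDiarmid's inequality~\cite{mcd}: if a function of $m$ independent random variables changes by at most $c$ when one variable is changed, then it deviates from its mean by $\lambda$ or more with probability at most $2e^{-2\lambda^2/(mc^2)}$.

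The next lemma is the counting form of a theorem of Erd\H os~\cite{erdos}. It follows from $m$ applications of H\"older's inequality.

\begin{lemma}\label{box}
Let $1/N\ll c\ll\theta,1/m,1/K$, let $|V|=N$, and let $\mathcal F\subseteq V^m$ have size at least $\theta N^m$. Then there are at least $cN^{mK}$ arrays of distinct vertices, with $m$ rows and $K$ columns, such that every choice of one entry from each row gives a member of $\mathcal F$.
\end{lemma}

A graph is \emph{$\zeta$-inseparable} if every partition $A,B$ of its vertex set has at least $\zeta|A||B|$ crossing edges.

\begin{lemma}[{\cite[Lemma 2.4]{emrss}}]\label{walks}
For every $\zeta\in(0,1]$ there are $c>0$ and $L\in\mathbb N$ such that the following holds for large $M$. Any two distinct vertices of a $\zeta$-inseparable graph of order $M$ are joined by at least $cM^\ell$ walks with $\ell$ inner vertices, for some $0\le\ell\le L$.
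\end{lemma}

We also need the weak regularity lemma (see~\cite{chung}) for ordered tuples.

\begin{lemma}\label{reg}
For every $\delta>0$ there is $T$ such that for every $N$-set $V$ and $P\subseteq V^k$ there is a partition $V_1,\dots,V_m$ of $V$, with $m\le T$, as follows. Call $f\in[m]^k$ \emph{useful} if $|V_{f_i}|\ge\delta N/T$ for all $i$, and $|P\cap\prod A_i|\ge\delta\prod|A_i|$ whenever $A_i\subseteq V_{f_i}$ and $|A_i|\ge\delta|V_{f_i}|$ for all $i$. Then all but $(k+3)\delta N^k$ members of $P$ lie in products $\prod V_{f_i}$ with $f$ useful.
\end{lemma}
\begin{proof}
Call a product irregular if the density of $P$ changes by more than $\delta$ on passing to some sets $A_i$ of the stated sizes. While the irregular products contain more than $\delta N^k$ points, refine the partition by witnessing sets for all of them. Each step raises the mean square density by at least $\delta^{k+3}$, so the number of steps is bounded. At the end, a product which is not useful is irregular, has density below $2\delta$, or has a small side. These cases account for at most $\delta N^k$, $2\delta N^k$ and $k\delta N^k$ members of $P$ respectively.
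\end{proof}

Ding and Oporowski~\cite{do} proved that the vertices of a graph can be partitioned into \emph{bags} indexed by the nodes of a tree, so that every edge lies in one bag or in two adjacent bags, and the bag sizes are bounded in terms of the treewidth and maximum degree.

\begin{lemma}\label{bags}
There is $\omega=O(1)$ such that $V(H)$ can be partitioned into non-empty bags of size at most $\omega$, indexed by a rooted tree of maximum degree at most $\omega$, with each edge of $H$ in one bag or two adjacent bags. Given $\beta>0$ and $D\in\mathbb N$, if $n$ is large then this tree splits into at most $2\omega^D/\beta+1$ subtrees, called \emph{pieces}. Each piece holds at most $\beta n$ vertices of $H$ and has its root at a depth divisible by $D$.
\end{lemma}
\begin{proof}
Apply the result of~\cite{do} to the shadow, in which edges of $H$ are cliques. Delete empty bags and tree edges not used by the shadow. This leaves a forest of bounded degree, whose components we join in a path.

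Now visit the nodes at depths divisible by $D$, deepest first. Cut off the remaining subtree at a node if it holds at least $\beta n/(2\omega^D)$ vertices, or if the node is the root. Each piece holds at most $\omega^{D+1}+\beta n/2$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The proof splits into two results, which we prove in Sections~\ref{sec:non} and~\ref{sec:ext} respectively.

\begin{thm}\label{nonext}
Let $1/n\ll\eps$ and $r-1\le N\le3n$. Every colouring on $N$ vertices contains a monochromatic copy of $H$ or is $\eps$-extremal.
\end{thm}

\begin{thm}\label{ext}
There are $\eps>0$ and $C\in\mathbb N$, depending only on $k$ and $\Delta$, such that the following holds for large $n$. If $N=\max\{r_1+C,\dots,r_{k-1}+C,r_k-1\}$, then every $\eps$-extremal colouring on $N$ vertices contains a monochromatic copy of $H$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
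Take $\eps$, $C$ and $N$ from Theorem~\ref{ext}. For large $n$ we have $r-1\le N\le3n$, so the two theorems give $R(H)\le N$. Increasing $C$ deals with the finitely many remaining $H$.
\end{proof}

\section{The extremal case}\label{sec:ext}
In this section we prove Theorem~\ref{ext}. We classify the vertices by their links. If many vertices fit neither side of the partition, we use some of them to move between two layers of the same colour. Otherwise one side is large enough to embed $H$ in a single layer.

\subsection{Preliminaries}
Put $m_0:=n/(8k\Delta)$. Apply Lemma~\ref{bags} with $\beta=1/(8k\Delta)$ and $D=1$, and let $S_0$ be the union of the root bags of the pieces. Then $|S_0|=O(1)$, and deleting $S_0$ from the shadow leaves components of order at most $m_0$. Fix $K=K(k,\Delta)\ge(k\Delta)^2|S_0|$.

Let $X,Y,j_1,j_2$ and the colours $c_j$ witness extremality. A \emph{frame} is a sequence of $K$ distinct vertices of $X$ followed by $K$ distinct vertices of $Y$. It is \emph{homogeneous for $z$ with profile $(p_0,\dots,p_{k-1})$} if it avoids $z$, and $A\cup\{z\}$ has colour $p_{|A\cap X|}$ for every $(k-1)$-subset $A$ of the frame.

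By the product Ramsey theorem~\cite{grs}, any two subsets of $X\setminus\{z\}$ and $Y\setminus\{z\}$ of a suitable size $O(1)$ contain a frame homogeneous for $z$. By averaging, there is $\kappa=\kappa(k,K)>0$ with the following property. Each vertex $z$ has a profile $p(z)$ such that a uniformly random frame is homogeneous for $z$ with profile $p(z)$ with probability at least $\kappa$. We say that such a frame \emph{suits} $z$.

Set $C:=\lceil2kK/\kappa\rceil$ and choose
\[
1/n\ll\eps\ll\delta\ll\mu\ll\rho\ll1/C .
\]
Call a set of $q\le k$ vertices \emph{bad} if it lies in more than $\frac12(\delta N)^{k-q}$ wrong edges. Thus the bad $k$-sets are the wrong edges, and $\emptyset$ is not bad. By double counting, a set of size less than $k$ which is not bad has at most $k\delta N$ bad extensions by one vertex. Call a set \emph{clean} if it has no bad subset. It follows that:
\begin{itemize}
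\item[(G)] If $A$ is clean and $|A|=O(1)$, then $A\cup\{v\}$ is clean for all but $O(\delta N)$ vertices $v$.
\end{itemize}
In particular, a random frame is clean with probability $1-O(\delta)$. Also, (G) lets us embed vertices of $H$ \emph{greedily}, keeping the embedded part of every edge clean, provided that each vertex has at least $\mu n$ unused vertices available.

Call $J\subseteq[k]$ \emph{low} if $t(J)\le n-|Y|+\mu n$, and \emph{high} if $t(J)\ge|X|-\mu n$. No set is both, as $N-n\ge8m_0-1$. Since $N=r+O(1)$, property (E2) shows that sets of size at most $j_1$ are low and sets of size at least $j_2$ are high.

Suppose that some $J$ is neither low nor high. Then $j_1<|J|<j_2$, and we can greedily embed the classes indexed by $J$ in $X$ and the others in $Y$. This gives a copy of $H$ in colour $c_{|J|}$.

So assume that every set is low or high. Fact~\ref{counter} gives a low set $J=I\cup\{i+1,\dots,k\}$ and a high set $J'=I\cup\{i\}$. Write $j:=|J|$ and $j':=|J'|$, so that $j_1<j'\le j+1\le j_2$. Since $t(J')-t(J)=r_i-n\le N-n+1$, we have
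\begin{equation}\label{near}
\big|t(J')-|X|\big|\le2\mu n\quad\text{and}\quad\big|n-t(J)-|Y|\big|\le2\mu n .
\end{equation}

Call $z$ \emph{$X$-like} if $p_{j'-1}(z)=c_{j'}$, and \emph{$Y$-like} if $p_j(z)=c_j$. If $\{z\}$ is clean, then by (G) some frame suits $z$ and forms a clean set with $z$. Hence all but $k\delta N$ vertices of $X$ are $X$-like, and likewise for $Y$. If $i=k$ then $j'-1=j$, so every vertex is $X$-like or $Y$-like.

\subsection{More than $C$ vertices are neither $X$-like nor $Y$-like}
Each such $z$ has $p_{j'-1}(z)=c_{j'-1}$ and $p_j(z)\ne c_j$. So there is $h$ with $j'\le h\le j$ and
\begin{equation}\label{switch}
p_{h-1}(z)=p_h(z)=c_{h-1}=c_{h+1}.
\end{equation}
Fix a value of $h$ shared by at least $C/k$ of these vertices. By averaging, some clean frame $F$ suits at least $\kappa C/(2k)\ge K$ of them.

Choose $J_-$ with $I\subseteq J_-\subseteq J$ and $|J_-|=h-1$, and choose $i'\in J\setminus J_-$. Then $J_-$ is low, and $J_+:=J_-\cup\{i,i'\}$ is high because it contains $J'$. Let $S$ be the set of vertices in $U_{i'}$ which belong to $S_0$ or have a neighbour in $S_0\cap U_i$. Then $|S|\le K$, and $S$ has at most $K$ neighbours. The shadow induced on $(U_i\cup U_{i'})\setminus S$ has components of order at most $m_0$.

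Assign the classes indexed by $J_-$ to $X$, and those not indexed by $J_+$ to $Y$. Start with all the above components assigned to $Y$, and move them to $X$ one at a time. The number of vertices assigned to $X$ grows from $t(J_-)$ to $t(J_+)-|S|$ in steps of at most $m_0$. We stop when it first reaches $n-|Y|+m_0$. Then both $X$ and $Y$ have at least $m_0$ vertices to spare.

Map $S$ to distinct vertices which satisfy~\eqref{switch} and are suited by $F$. Map the neighbours of $S$ into $F$ according to their assignment. Embed the rest of $H-S$ greedily.

An edge avoiding $S$ has its vertices in $U_i$ and $U_{i'}$ assigned to the same side. So its image is a clean edge of layer $h-1$ or $h+1$. An edge meeting $S$ has one vertex in $S$, and $h-1$ or $h$ of its other vertices are mapped to $X$. By~\eqref{switch}, all edges receive colour $c_{h-1}$.

\subsection{At most $C$ vertices are neither $X$-like nor $Y$-like}
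Recall that there are no such vertices when $i=k$. By the choice of $N$, at least $r_i-1=t(J')+(n-t(J))-1$ vertices are $X$-like or $Y$-like. So at least $t(J')$ vertices are $X$-like, or at least $n-t(J)$ are $Y$-like. We treat the first case. For the second, exchange $X$ and $Y$ and use $[k]\setminus J$ in place of $J'$.

By~\eqref{near}, there is a set $Z$ of exactly $t(J')$ vertices, all $X$-like, with $|Z\triangle X|=O(\mu n)$. We will map the classes indexed by $J'$ onto $Z$ and the others into $Y\setminus Z$. The latter set has at least $m_0$ vertices to spare.

Choose a set $W_0$ of $\lfloor\rho n\rfloor$ vertices in the classes indexed by $J'$, pairwise at distance at least $4$. Choose independent random frames $F_v$ for $v\in W_0$. With high probability, every $z\in Z$ is suited by at least $\kappa|W_0|/2$ of them. Discard $v$ if $F_v$ is not clean, meets $Z\triangle X$, or meets another frame. This has probability $O(\rho)$. By Markov's inequality we may fix the frames so that, in addition, at most $\kappa|W_0|/4$ vertices are discarded. Let $W$ be the set of remaining vertices.

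For each $v\in W$, map the neighbours of $v$ into $F_v$, using $X$ for the classes indexed by $J'$ and $Y$ for the others. No edge meets two of these neighbourhoods. Embed the rest of $H-W$ greedily in $Z\cap X$ and $Y\setminus Z$. This is possible because at least $|W|\ge\rho n/2$ vertices of $Z$ stay unused. All edges of $H-W$ receive colour $c_{j'}$.

Exactly $|W|$ vertices of $Z$ are left over. Say that $v\in W$ \emph{accepts} such a vertex $z$ if mapping $v$ to $z$ gives colour $c_{j'}$ to all edges at $v$. Put $q:=\kappa|W_0|/4$. By (G), each $v$ accepts all but $O(\mu n)<q$ leftover vertices. Each leftover $z$ is $X$-like, so it is accepted by all $v\in W$ whose frames suit $z$, and there are at least $q$ of these.

Thus a non-empty subset of $W$ accepts at least $|W|-q$ vertices, and a subset of size greater than $|W|-q$ accepts all of them. Hall's theorem completes the embedding, and with it the proof of Theorem~\ref{ext}.\qed

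\section{The non-extremal case}\label{sec:non}
In this section we prove Theorem~\ref{nonext}. An \emph{ordered edge} is a $k$-tuple of distinct vertices. A \emph{move} is a pair of ordered edges of the same colour which differ in exactly one coordinate. Two ordered edges are \emph{equivalent} if a sequence of moves joins them. A \emph{component} is a maximal tightly connected set of edges of one colour. It is \emph{flexible} if all orderings of all its edges are equivalent, and \emph{rigid} otherwise.

A function $w:V\to[0,k\Delta]$ \emph{covers} an ordered edge $e$ if $\sum_i\tau_iw(e_i)\ge1$. A $k$-set is \emph{cheap} for $w$ if one of its orderings is not covered. We write $\bar w$ for the mean of $w$, and $\bar w_A$ for its mean on $A$.

\begin{lemma}\label{local}
Let $1/s,\eta\ll\eps$ and $s\equiv1\pmod k$. Consider a colouring on $s$ vertices. Suppose that for every flexible component $\mathcal C$ there is a function $w_{\mathcal C}$, of mean at most $1/(1+\gamma)+\eta$, which covers all orderings of all edges of $\mathcal C$. Then the colouring is $\eps$-extremal.
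\end{lemma}

An \emph{$m$-box} is a $k\times m$ array of distinct vertices whose \emph{transversals}, formed by taking one entry from each row, all have the same colour. We identify ordered edges with $1$-boxes. Two boxes are \emph{compatible} if they form a box when placed side by side. Let $G$ be the graph on the ordered edges in which compatible pairs are joined.

Given $\zeta$ and a colouring on $N$ vertices, a \emph{cell} is a set of at least $\zeta N^k$ ordered edges which induces a $\zeta$-inseparable subgraph of $G$. A cell is connected in $G$, so it is monochromatic.

\begin{lemma}\label{cells}
Let $1/N\ll\zeta\ll\theta$. Every colouring on $N$ vertices has a family of disjoint cells such that all but $\theta N^{k+1}$ moves have both ends in the same cell.
\end{lemma}

\begin{lemma}\label{embed}
Let $1/n\ll\zeta,\theta',\eta$ and $n\le N\le3n$. Let $P$ be a cell in a colouring on $N$ vertices with no monochromatic copy of $H$. Then some function of mean at most $n/N+\eta$ covers all but $\theta'N^k$ members of $P$.
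\end{lemma}

\begin{proof}[Proof of Theorem~\ref{nonext}]
Choose $1/n\ll\theta'\ll\zeta\ll\theta\ll1/s\ll\eta\ll\eps'\ll\eps$ with $s\equiv1\pmod k$. Consider a colouring on an $N$-set $V$ with no monochromatic $H$. Take the at most $1/\zeta$ cells from Lemma~\ref{cells}. For each of these cells $P$, Lemma~\ref{embed} gives a function $w_P$ of mean at most $1/(1+\gamma)+\eta/2$. For a $(k-1)$-set $A$, let $X_A$ be the set of vertices forming a red edge with $A$, and let $Y_A:=V\setminus X_A$.

Choose $s$ independent uniformly random vertices, forming a set $S$. With positive probability they are distinct and the following hold.
\begin{itemize}
\item[(a)] Every move inside $S$ has both ends in one cell.
\item[(b)] Every ordered edge inside $S$ which belongs to a cell $P$ is covered by $w_P$.
\item[(c)] If $P$ contains an ordered edge inside $S$, then $w_P$ has mean at most $1/(1+\gamma)+\eta$ on $S$.
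\item[(d)] For every $(k-1)$-set $A\subseteq S$ we have $|X_A\cap S|/s=|X_A|/N\pm\eta$. Also, if $L_j(X_A,Y_A)$ has $\lambda N^k$ edges of a given colour, then $(\lambda\pm\eta)s^k$ of these lie inside $S$.
\end{itemize}
Indeed, (a) and (b) fail with probability at most $s^{k+1}\theta$ and $s^k\theta'/\zeta$. For (c) and (d), condition on the sample points forming the ordered edge or the set $A$. This determines $P$ or $X_A$. Each normalized quantity then has expectation within $O(1/s)$ of its value in $V$, and changes by $O(1/s)$ when one further point is changed. So McDiarmid's inequality bounds the total failure probability by $O(s^k)e^{-\Omega(\eta^2s)}$.

By (a), all orderings of the edges of a flexible component of the colouring on $S$ lie in one cell. By (b), (c) and Lemma~\ref{local}, this colouring is $\eps'$-extremal, say with $X,Y,j_1,j_2$.

There are $\Omega(s^{k-1})$ sets $A\subseteq S$ of size $k-1$ with $j_1$ vertices in $X$, so one of them lies in $O(\eps's)$ wrong edges. Since $c_{j_1}\ne c_{j_1+1}$, the set $X_A\cap S$ differs from $X$ or from $Y$ in $O(\eps's)$ vertices. By (d), the partition $X_A,Y_A$ shows that the colouring on $V$ is $\eps$-extremal.
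\end{proof}

It remains to prove Lemmas~\ref{local}--\ref{embed}.

\subsection{The structure of components}
Fix a colouring on a set $S$ of $s>k$ vertices. Let $\mathcal T$ be the graph on its components in which two components are joined if they contain adjacent edges.

\begin{lemma}\label{tree}
$\mathcal T$ is a tree.
\end{lemma}
\begin{proof}
Let $\Gamma(s,k)$ be the graph on all $k$-subsets of $S$ given by adjacency. It is connected, and hence so is $\mathcal T$. We claim that an $\mathbb F_2$-valued function on $E(\Gamma(s,k))$ which sums to zero on every triangle is the indicator of a cut.

This is clear if $k\in\{1,s-1\}$, when the graph is complete. Otherwise fix $v\in S$. The sets avoiding $v$ induce $\Gamma(s-1,k)$, and those containing $v$ induce $\Gamma(s-1,k-1)$. By induction, after adding a cut, we may assume that the function vanishes on both subgraphs. The remaining edges correspond to pairs $A\subset e\subseteq S\setminus\{v\}$ with $|A|=k-1$ and $|e|=k$. Two such pairs with the same $A$ or the same $e$ lie in a triangle, so they have the same value. The inclusion graph is connected, so all of them have the same value. This proves the claim.

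Now take $\mathcal C\mathcal C'\in E(\mathcal T)$. Every triangle of $\Gamma(s,k)$ has two nodes in the same component, so it has an even number of edges between $\mathcal C$ and $\mathcal C'$. By the claim, the same is true of every closed walk. A cycle of $\mathcal T$ through $\mathcal C\mathcal C'$ would give a closed walk with exactly one such edge.
\end{proof}

We write $e-x+z$ for $(e\setminus\{x\})\cup\{z\}$. Call two vertices of an edge $e$ \emph{exchangeable} if they are equal, or if swapping them in an ordering of $e$ gives an equivalent ordering. Permuting coordinates takes moves to moves, so this does not depend on the ordering. It is an equivalence relation, whose classes we call the \emph{blocks} of $e$.

If $e-x+z$ has the colour of $e$, then its blocks are those of $e$ with $z$ in place of $x$. So a component is flexible exactly when one of its edges has a single block. The moves $(x,y)\to(z,y)\to(z,x)\to(y,x)$ in two coordinates show the following.
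\begin{itemize}
\item[(B)] If $e$, $e-x+z$ and $e-y+z$ have the same colour, then $x$ and $y$ lie in the same block of $e$.
\end{itemize}
In particular, a component containing all $k$-subsets of a $(k+1)$-set is flexible.

\begin{lemma}[Structure Lemma]\label{structure}
A rigid component with at least two neighbours in $\mathcal T$ equals $L_j(A,B)$ for some partition $A,B$ of $S$ and some $0<j<k$.
\end{lemma}
\begin{proof}
Suppose that the component $\mathcal C$ is red. For $e\in\mathcal C$, arrange the edges $e-x+z$ in a table with rows $x\in e$ and columns $z\notin e$. Entries in a common row or column are adjacent. By (B), the red rows of any column lie in one block of $e$. So column $z$ has blue entries, and they lie in a single component $\mathcal D(e,z)$.

Two adjacent edges $e$ and $e-x+z$ of $\mathcal C$ are both adjacent to the blue edge $e-y+z$, for any $y\in e$ outside the block of $x$. Since $\mathcal C$ has two neighbours, it follows that $\mathcal D(e,u)\ne\mathcal D(e,v)$ for some $e\in\mathcal C$ and some $u,v$.

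No row is blue in both of the columns $u$ and $v$. Hence $e$ has exactly two blocks, column $u$ is red exactly on one of them, and column $v$ is red exactly on the other. For any other column $z$, the component $\mathcal D(e,z)$ differs from $\mathcal D(e,u)$ or $\mathcal D(e,v)$. So this column is also red exactly on one block. We obtain a partition $A,B$ of $S$, with $u\in A$ and $v\in B$, such that $e\cap A$ and $e\cap B$ are the blocks of $e$ and
\begin{equation}\label{side}
e-x+z\text{ is red}\iff x\text{ and }z\text{ lie on the same side of the partition.}
\end{equation}

Let $e':=e-x+z$ be red, say with $x,z\in A$. It is adjacent to $e-y+z\in\mathcal D(e,u)$ for $y\in e\cap B$, and to $e-x+v\in\mathcal D(e,v)$. So the same argument gives a partition $A',B'$ for $e'$, labelled so that $z\in A'$. Comparing blocks gives $A'\cap e'=A\cap e'$. Also $x\in A'$, since $e'-z+x=e$ is red. For $y\notin e\cup e'$, the identity $e'-z+y=e-x+y$ shows that $y\in A'$ if and only if $y\in A$. Thus $A'=A$.

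By induction along $\mathcal C$, every edge of $\mathcal C$ satisfies~\eqref{side} with the same partition. Layers are tightly connected, so $\mathcal C=L_{|e\cap A|}(A,B)$.
\end{proof}

\subsection{Proof of Lemma~\ref{local}}
We first examine two weight functions with no common cheap set.

\begin{claim}\label{two}
Let $1/s,\eta\ll\eps$ and $|S|=s$. Suppose that $w,w':S\to[0,k\Delta]$ have mean at most $1/(1+\gamma)+\eta$, and that no $k$-set is cheap for both. Then there are a partition $X,Y$ of $S$ and an integer $j$ such that {\rm(E2)} holds with $(j_1,j_2)=(j,j+1)$. Moreover, after deleting at most $\eps s$ vertices, all edges of $L_j(X,Y)$ are cheap for $w$ and all edges of $L_{j+1}(X,Y)$ are cheap for $w'$.
\end{claim}
\begin{proof}
Take a sequence of counterexamples with $\eta\to0$ and $s\to\infty$. Pass to a subsequence along which $(\tau_1,\dots,\tau_k)$ converges, and the distribution of $(w,w')$ converges weakly to a measure $\nu$. We keep the notation $\tau,\gamma$ for the limits, to which Fact~\ref{counter} still applies.

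Let $\Sigma$ be the support of $\nu$ and let $m$ be its mean. Then $(1+\gamma)m\le(1,1)$ coordinatewise. Being cheap is an open condition. So no $k$ points of $\Sigma$, with repetitions allowed, are cheap in both coordinates.

Suppose that $u,v\in\Sigma$ and $a,b\ge0$ satisfy $a+b=1+\gamma$ and $au+bv\le(1,1)$. Then $a,b>0$, as otherwise $k$ copies of one point are cheap in both coordinates. No $\tau(J)$ lies in $(1-b,a)$, since then $\tau(J)u+(1-\tau(J))v$ would have both coordinates below $1$. In particular, $1-b\ge0$. This interval has length $\gamma$, so Fact~\ref{counter} gives sets $J,J'$ with $\tau(J)=1-b$ and $\tau(J')=a$.

The vector $(1-b)u+bv$ must have a coordinate which is at least $1$. As $1-b<a$, in this coordinate $u$ vanishes and $bv$ equals $1$. The vector $au+(1-a)v$ gives the symmetric conclusion. Up to exchanging $(u,a)$ with $(v,b)$, we therefore have
\begin{equation}\label{axes}
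u=(1/a,0)\quad\text{and}\quad v=(0,1/b).
\end{equation}

Now choose a point $p\le m$ in the convex hull of $\Sigma$ with minimum coordinate sum. It is not an interior point, so it is a convex combination of two points $u,v\in\Sigma$. Applying the above to $(1+\gamma)p=au+bv$ gives~\eqref{axes}, and hence $p=m$.

The mean of $\nu$ thus lies on a supporting line of $\Sigma$, so $\Sigma$ is contained in that line, and hence in the segment $uv$. A third point of $\Sigma$ would lie on neither axis. It would give a representation of $m$ together with $u$ or $v$, contrary to~\eqref{axes}. So $\nu$ has masses $a/(1+\gamma)$ at $u$ and $b/(1+\gamma)$ at $v$.

Every $J$ satisfies $\tau(J)\le a-\gamma$ or $\tau(J)\ge a$. Consider $j$ copies of $u$ and $k-j$ copies of $v$. They are cheap in the first coordinate if some $j$-set is of the first kind, and in the second coordinate if some $j$-set is of the second kind. So no size occurs for both kinds. Hence, for some $j$, the sets of the first kind are exactly those of size at most $j$.

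Far enough along the sequence, let $X$ consist of the vertices whose weights are closer to $u$ than to $v$, and let $Y$ be the rest. All but $o(s)$ vertices have weights within $o(1)$ of $u$ or $v$. The conclusion of the claim then holds, a contradiction.
\end{proof}

We now prove Lemma~\ref{local}. Call a $k$-set \emph{light} for $w$ if the mean of $w$ on it is less than $1$. Light sets are cheap, as one sees by averaging over orderings. Both properties survive replacing a vertex by one of no larger weight. Such replacements lead to a fixed set of $k$ vertices of least weight. So the light sets form a tightly connected family, and so do the cheap sets.

Let $\mathcal C$ be a rigid component with at least two neighbours, and write $\mathcal C=L_j(A,B)$ by Lemma~\ref{structure}. As $s\equiv1\pmod k$, we have $|A|/s\ne j/k$. By symmetry assume that $|A|/s>j/k$. Define $w_{\mathcal C}$ to be $k/(k-j)$ on $B$ and $0$ on $A$.

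Now $w_{\mathcal C}$ is defined for all components except the rigid leaves of $\mathcal T$. In each case it has mean less than $1$, and no edge of $\mathcal C$ is light for it. The set $Z_{\mathcal C}:=\{v:w_{\mathcal C}(v)<1\}$ has size at least $s/(3k\Delta)$. The light sets lie in one branch of $\mathcal T-\mathcal C$, and we let $\mathcal C$ \emph{point} to its neighbour in that branch. If $\mathcal C$ is flexible, this branch contains all cheap sets too. A rigid leaf points to its only neighbour.

By Ramsey's theorem there is a flexible component, and so $\mathcal T$ has at least two nodes. Since $\mathcal T$ is a tree, two components $\mathcal C,\mathcal C'$ point to each other. They are not both rigid leaves, as they would then be the only components. If just $\mathcal C$ were a rigid leaf, it would contain all $k$-subsets of $Z_{\mathcal C'}$, which is impossible. So $w:=w_{\mathcal C}$ and $w':=w_{\mathcal C'}$ are both defined.

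\medskip\noindent\textbf{Case 1: $\mathcal C$ and $\mathcal C'$ are flexible.}
The cheap sets for $w$ and for $w'$ lie on opposite sides of the edge $\mathcal C\mathcal C'$ of $\mathcal T$. So Claim~\ref{two} applies. After the deletion, $L_j(X,Y)$ and $L_{j+1}(X,Y)$ lie on opposite sides, and every edge of either is adjacent to an edge of the other. Hence they are contained in $\mathcal C'$ and $\mathcal C$ respectively. These have different colours, so (E1) holds.

\medskip\noindent\textbf{Case 2: one of them is rigid.}
Say $\mathcal C=L_j(A,B)$ with $\xi:=|A|/s>j/k$, and write $L_i:=L_i(A,B)$. All edges of $L_i$ with $i>j$ are light for $w$, so none is light for $w'$. Hence $|Z_{\mathcal C'}\cap A|\le j$, and so $|B|=\Omega(s)$. Averaging over $L_{j+1}$ and $L_k$ gives
\[
\sigma\bar w'_A+(1-\sigma)\bar w'_B\ge1
\]
for $\sigma=(j+1)/k$ and $\sigma=1$, and thus for all $\sigma$ in between. Since $\bar w'<1$, we deduce that $\xi<(j+1)/k$.

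Suppose that $L_i$ is monochromatic. By (B), each of $e\cap A$ and $e\cap B$ lies in one block for every $e\in L_i$. Again by (B), the component containing $L_i$ is flexible if $i\in\{0,k\}$ or if it contains an edge of an adjacent layer. Otherwise this component equals $L_i$, and both $L_{i-1}$ and $L_{i+1}$ have the other colour.

Working outwards from $j$, we find $j_1<j<j_2$ such that $L_{j_1},\dots,L_{j_2}$ are monochromatic with alternating colours, and $L_{j_1}$ and $L_{j_2}$ lie in flexible components. This gives (E1). Note that $j_1/k<\xi<j_2/k$.

For (E2), let $x:=(1+\gamma)\xi$. We may assume that $\eps<\gamma\min\{\xi,1-\xi\}$. Let $w''$ be the function given for the component containing $L_{j_2}$. For a $j_2$-set $J$, average over the ordered edges whose coordinates in $A$ are exactly those indexed by $J$. This gives $\sigma\bar w''_A+(1-\sigma)\bar w''_B\ge1$ for $\sigma=\tau(J)$, and hence for every $\sigma$ in the convex hull of these values.

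This hull contains their average $j_2/k>\xi$. If some $j_2$-set had $\tau(J)<x-\eps$, then the hull would contain a point $\sigma\in[\xi,x-\eps]$. Then
\[
(1+\gamma)\bar w''=x\bar w''_A+(1+\gamma)(1-\xi)\bar w''_B\ge(1+\eps)\big(\sigma\bar w''_A+(1-\sigma)\bar w''_B\big)\ge1+\eps,
\]
contrary to $\eta\ll\eps$. So $\tau(J)\ge x-\eps$ whenever $|J|\ge j_2$. The other half of (E2) follows by applying the same argument to $L_{j_1}$ with $A$ and $B$ exchanged.\qed

\subsection{Proof of Lemma~\ref{cells}}
Start with all ordered edges in one part. As long as some part has a partition $A,B$ with fewer than $\zeta|A||B|$ crossing edges of $G$, split it accordingly. Keep the final parts of size at least $\zeta N^k$ as cells. Call an edge of $G$ \emph{lost} if it lies in no cell. At most $\zeta N^{2k}/2$ edges join different parts, and at most as many lie in small parts. So at most $\zeta N^{2k}$ edges are lost.

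Suppose that more than $\theta N^{k+1}$ moves do not have both ends in one cell. At least $\theta N^{k+1}/(2k)$ of them have the same colour and change the same coordinate. Encode each such move $(e,e')$ by the $(k+1)$-tuple $(e,z)$, where $z$ is the new vertex. Lemma~\ref{box} gives $cN^{2k+2}$ arrays with two columns $(e,z)$ and $(f,y)$, where $\zeta\ll c$.

In each array, $f$ is compatible with both $e$ and $e'$. Hence $ef$ or $e'f$ is lost. A lost edge arises in this way from at most $4N^2$ arrays, so $c\le4\zeta$, a contradiction.\qed

\subsection{Proof of Lemma~\ref{embed}}
Assume that $P$ is red, and let $V$ be the vertex set of the colouring. Take $L$ from Lemma~\ref{walks} and $\omega\ge2$ from Lemma~\ref{bags}. Choose
\[
1/n\ll\beta\ll\alpha\ll\delta\ll\zeta,\theta',\eta,
\]
and apply Lemma~\ref{reg} to $P$. We may assume that $\alpha\ll1/T$, and that some $f$ is useful, as otherwise the zero function works. Put $\lambda(f,j):=\sum_{i:f_i=j}t_i$. By the minimax theorem, one of the following holds.
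\begin{itemize}
\item[(i)] Some probability vector $(y_j)$ has $\sum_jy_j\lambda(f,j)/|V_j|\ge1-4\delta$ for all useful $f$.
\item[(ii)] Some probability vector $(x_f)$ on the useful $f$ has $\sum_fx_f\lambda(f,j)\le(1-4\delta)|V_j|$ for all $j$.
\end{itemize}
In case (i), give each vertex of $V_j$ weight $ny_j/((1-4\delta)|V_j|)$. This function has mean $n/((1-4\delta)N)$ and covers all tuples in useful products. Truncating it at $k\Delta$ preserves the covering property, so we are done. Assume therefore that (ii) holds. We will find a red copy of $H$.

\medskip\noindent\textbf{Step 1: allocating the pieces.}
Apply Lemma~\ref{bags} with $\beta$ and $D:=L+3$. Independently for each piece, choose $f$ with probability $x_f$, and allocate the vertices of the piece in $U_i$ to $V_{f_i}$. The number allocated to $V_j$ has mean at most $(1-4\delta)|V_j|$ and variance at most $\beta n^2$. Only sets $V_j$ of size at least $\delta N/T$ are involved. By Chebyshev's inequality, we may fix an allocation in which each $V_j$ receives at most $(1-3\delta)|V_j|$ vertices.

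\medskip\noindent\textbf{Step 2: a reservoir.}
Call an $\omega$-box \emph{open} if it is compatible with at least $\alpha N^k$ members of $P$. A \emph{connector} between open boxes $B,B'$ is a walk $g_1,\dots,g_\ell$ in $G[P]$, with all $k\ell$ entries distinct, such that $g_1$ is compatible with $B$ and $g_\ell$ is compatible with $B'$. By Lemma~\ref{walks} and the pigeonhole principle, any two open boxes have at least $\alpha^3N^{k\ell}$ connectors of some length $2\le\ell\le L+2$.

Include each vertex in a set $R$ independently with probability $\delta$. By McDiarmid's inequality, we may fix $R$ so that any two open boxes have at least $\alpha^4N^{k\ell}$ connectors inside $R$, for some such $\ell$. We may also require that $|R\cap V_j|\le2\delta|V_j|$ whenever $|V_j|\ge\delta N/T$.

\medskip\noindent\textbf{Step 3: embedding the pieces.}
We embed the pieces one at a time, parents before children. Each vertex goes to its allocated set outside $R$, except that boundedly many vertices of each piece go to $R$. To \emph{place a bag in a box} is to map its vertices in $U_i$ to distinct entries of row $i$, for each $i$.

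Consider the next piece, with its tuple $f$. Let $A_i$ be the set of unused vertices in $V_{f_i}\setminus R$, so that $|A_i|\ge\delta|V_{f_i}|$. As $f$ is useful, $|P\cap\prod A_i|\ge\delta^{2k+1}T^{-k}N^k$. Consider the $\omega$-boxes with all transversals in $P\cap\prod A_i$. Lemma~\ref{box}, applied with $2\omega$ columns, gives at least $\alpha N^{2k\omega}$ compatible pairs of such boxes. So there is a non-empty family $\mathcal Q$ of them in which every box is compatible with at least $\alpha N^{k\omega}$ others. Taking first columns of these others shows that every box in $\mathcal Q$ is open.

Once a bag of this piece is placed in a box of $\mathcal Q$, we can continue with all its descendants in the piece. Indeed, we place each bag in a box of $\mathcal Q$ which is compatible with the box of its parent and avoids all used vertices. The at most $\beta n$ vertices used for this piece exclude fewer than $\alpha N^{k\omega}$ boxes. For the first piece we start with any box of $\mathcal Q$, and this suffices.

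For a later piece, suppose inductively that the parent of its root was placed in an open box $B$. Consider the pairs consisting of a box $B'\in\mathcal Q$ and a connector between $B$ and $B'$ on unused vertices of $R$. Only boundedly many vertices of $R$ have been used. So for some $\ell\le L+2$ there are at least $\alpha^6N^{k\ell+k\omega}$ such pairs with connectors of length $\ell$.

View these pairs as tuples of $k\ell+k\omega$ vertices, and apply Lemma~\ref{box} with $K:=\omega^{L+4}$ columns. We obtain disjoint $K$-boxes $W_1,\dots,W_\ell$ in $R$, and $K$ disjoint boxes of $\mathcal Q$. The box $B$ is compatible with $W_1$, consecutive boxes $W_h$ are compatible, and $W_\ell$ is compatible with each of the $K$ boxes of $\mathcal Q$.

Measure depth from the root of the piece.\begin{itemize}
\item For $1\le h\le\ell$, place all bags at depth $h-1$ in $W_h$, using distinct entries.
\item Place the bags at depth $\ell$ in distinct boxes among these $K$ boxes of $\mathcal Q$.
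\item Continue inside $\mathcal Q$ as above.
\end{itemize}
The parent of the root of any child piece has depth at least $D-1\ge\ell$. So it is placed in an open box, as the induction requires.

Every edge of $H$ lies in one bag or two adjacent bags. Its image is therefore a transversal of a red box. This gives a red copy of $H$, a contradiction.\qed

\end{document}
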